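\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bB}{\mathbb B}\newcommand{\bC}{\mathbb C}\newcommand{\bD}{\mathbb D}
\newcommand{\bN}{\mathbb N}\newcommand{\bR}{\mathbb R}\newcommand{\bT}{\mathbb T}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathscr D}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hol}{\operatorname{Hol}}\newcommand{\supp}{\operatorname{supp}}
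\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Cyclicity on polyballs for arbitrary doubling weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which functions holomorphic across the boundary of a polyball are cyclic in the Dirichlet-type space defined by an arbitrary doubling weight on the block degrees. Such a function is cyclic if and only if it has no interior zeros and an explicit integral over the normal space diverges on each of finitely many strata of its distinguished boundary zero set. An equivalent form of the second condition is that this set carries no probability measure of finite energy.

Powers of the total degree give back Sampat's recent theorem on polynomials. Product weights give the classification of cyclic polynomials in the isotropic and anisotropic Dirichlet-type spaces of the polydisk in every dimension. The answer there is read off from the faces of finitely many polyhedral cones, and from dimension five on it disagrees with the product Riesz capacity.
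\end{abstract}
\maketitle

\section{Introduction}

\subsection{Cyclicity}
A vector in a Hilbert space of holomorphic functions is \emph{cyclic} if its polynomial multiples are dense. In the Dirichlet-type spaces of the disk, a polynomial can fail to be cyclic for two reasons only: it vanishes inside, or its boundary zeros carry a measure of finite energy \cite{BS}. In several variables the answer depends on how the zero set sits in the boundary and on how the norm weighs the variables. Sampat \cite{Sam} recently found it on products of balls when the weight is a power of the total degree. This leaves out the product weights of the classical Dirichlet-type spaces of the polydisk, for which a classification was available only in one and two variables. In this article we treat all doubling weights at once, in every dimension, and we replace polynomials by functions holomorphic across the boundary.

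\subsection{Polyball domains and weights}
Let $\Omega=\prod_{k=1}^r\bB_{d_k}\subset\bC^D$ be a product of Euclidean unit balls. Let $\Sigma$ be the product of the spheres, with its rotation invariant probability measure $\sigma$. We write $z=(z_1,\dots,z_r)$ with \emph{blocks} $z_k\in\bC^{d_k}$, and $x\cdot y=\sum_j x_jy_j=\ip{x,\bar y}$. As usual, $\lesssim$ and $\asymp$ denote inequality and equivalence up to constants.

A measurable $w:[0,\infty)^r\to(0,\infty)$ is a \emph{doubling weight} if $w(x)\lesssim w(y)$ whenever all the ratios $(1+x_k)/(1+y_k)$ lie in $[\frac12,2]$. No monotonicity is assumed. Expand $f\in\Hol(\Omega)$ as $\sum_{n\in\bN_0^r}f_n$, with $f_n$ homogeneous of degree $n_k$ in $z_k$. The \emph{Dirichlet-type space} $\sD_w(\Omega)$ is defined by
\[
\|f\|_w^2=\sum_n w(n)\|f_n\|_{L^2(\sigma)}^2<\infty .
\]
The spaces of \cite{Sam} have $w(n)=(1+n_1+\dots+n_r)^s$. The classical spaces of the polydisk have $w(n)=\prod_k(1+n_k)^{s_k}$.

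A function $f\in\Hol(\overline\Omega)$ is \emph{stable} if it does not vanish in $\Omega$. Put $Z(f)=\{z\in\overline\Omega:f(z)=0\}$ and $E(f)=Z(f)\cap\Sigma$. A measure $\mu$ on $\Sigma$ has \emph{finite energy} if $|\int u\,d\mu|\lesssim\|u\|_w$ for all polynomials $u$.

For $\zeta\in\Sigma$ and $v\in T_\zeta\Sigma\subset\bC^D$, put $\theta_k(v)=\im\ip{v_k,\zeta_k}$. Then $v_k=i\theta_k(v)\zeta_k+v_k'$ with $\ip{v_k',\zeta_k}=0$. Consider the product of paraboloids
\[
\Gamma_\zeta=\{\xi\in T_\zeta\Sigma:|\xi_k|\le1+\theta_k(\xi)\ \forall k\}
=\{\xi:|\xi_k'|^2\le1+2\theta_k(\xi)\ \forall k\}.
\]

\subsection{Main results and outline of proofs}

\begin{definition}
Let $M\subset\Sigma$ be a connected real-analytic submanifold, and let $\cN_\zeta M$ be the real orthogonal complement of $T_\zeta M$ in $T_\zeta\Sigma$. The \emph{normal integral} is
\[
I_w(M,\zeta)=\int_{\cN_\zeta M\cap\Gamma_\zeta}\frac{d\xi}{w(|\xi_1|,\dots,|\xi_r|)},
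\]
where $d\xi$ is Lebesgue measure on $\cN_\zeta M$. We call $M$ \emph{regular} if, for all $S,S'\subseteq\{1,\dots,r\}$, the dimension of
\[
\{v\in T_\zeta M: v_k=0\text{ for }k\in S,\ \theta_k(v)=0\text{ for }k\in S'\}
\]
does not depend on $\zeta\in M$.
\end{definition}

The set $E(f)$ can always be partitioned into finitely many regular manifolds (Section~\ref{sec:prop}). We fix any such partition and call its members \emph{strata}.

\begin{definition}
A compactly supported distribution $\lambda$ on $\bC^D$ is \emph{tame} if, for some $N$, we have $|\lambda(\chi u)|\lesssim\|\chi\|_{C^N}\|u\|_w$ for all test functions $\chi$ and polynomials $u$.
\end{definition}

\begin{mainthm}\label{A}
Let $w$ be a doubling weight and $M$ a regular manifold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I_w(M,\zeta)$ is finite either for all $\zeta\in M$ or for none. We write $I_w(M)<\infty$ in the first case.
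\item If $I_w(M)<\infty$, then $M$ supports a probability measure of finite energy.
\item If $M$ supports a nonzero tame distribution, then $I_w(M)<\infty$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{B}
Let $w$ be a doubling weight and $f\in\Hol(\overline\Omega)$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f$ is cyclic in $\sD_w(\Omega)$.
\item $f$ is stable and $E(f)$ supports no probability measure of finite energy.
\item $f$ is stable and $I_w(M)=\infty$ for every stratum $M$ of $E(f)$.
\end{enumerate}
\end{mainthm}

The region $\Gamma_\zeta$ records the frequencies at which holomorphic functions can oscillate near $\zeta$, while a smooth measure on $M$ sees only frequencies normal to $M$. We prove Theorem~\ref{A} one dyadic scale at a time. When $\cN_\zeta M\cap\Gamma_\zeta$ misses a scale, a separating vector gives a contour deformation that makes this scale negligible. When it meets a scale, a Gaussian computation gives a test function of the optimal size.

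For Theorem~\ref{B}, repeated polar differentiation replaces a noncyclic $f$ by a noncyclic $g$ whose polar derivatives are cyclic. These provide a holomorphic substitute $\Psi$ for $\bar z$. Through $\Psi$, any functional annihilating the multiples of $g$ becomes a tame distribution on $E(g)$, which can be localized to one stratum.

The normal integral is easy to evaluate for the usual weights. For regular $M$, let $\kappa(M)$ be half the sum of $\dim M$ and the rank of $(\theta_1,\dots,\theta_r)$ on $T_\zeta M$. Let $\kappa(f)$ be the maximum of $\kappa(M)$ over the strata of $E(f)$.

\begin{corollary}\label{cor:total}
Let $w(n)=W(n_1+\dots+n_r)$ with $W$ doubling. A stable $f\in\Hol(\overline\Omega)$ with $E(f)\ne\varnothing$ is cyclic in $\sD_w(\Omega)$ if and only if
\begin{equation}\label{eq:total}
\sum_{j\ge0}\frac{2^{j(D-\kappa(f))}}{W(2^j)}=\infty .
\end{equation}
On the ball, $\kappa(f)=\frac12\dim_\bR E(f)$.
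\end{corollary}

For polynomials $\kappa(f)$ is the exponent $\kappa_*$ of \cite{Sam}, and $W(\tau)=(1+\tau)^s$ gives the condition $s\le D-\kappa_*$ of \cite[Theorem~B]{Sam}.

On the polydisk, identify $T_\zeta\bT^r$ with $\bR^r$ through $(\theta_k)$. Attach to each stratum $M$, at any one of its points, the polyhedral cone $C_M=\cN_\zeta M\cap[0,\infty)^r$. For a face $\Phi$ of $C_M$, possibly $C_M$ itself, let $\supp\Phi$ be the set of coordinates that do not vanish identically on $\Phi$.

\begin{corollary}\label{cor:disk}
Let $s_1,\dots,s_r\in\bR$ and $w(n)=\prod_k(1+n_k)^{s_k}$. A stable $f\in\Hol(\overline{\bD^r})$ is cyclic in $\sD_w(\bD^r)$ if and only if, for every stratum $M$, the cone $C_M$ has a nonzero face $\Phi$ with
\[
\sum_{k\in\supp\Phi}s_k\le\dim\Phi .
\]
For $w(n)=\prod_{S\ne\varnothing}(1+\sum_{k\in S}n_k)^{s_S}$ the same holds, with the left side replaced by the sum of the $s_S$ over all $S$ that meet $\supp\Phi$.
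\end{corollary}

For polynomials on the bidisk, Corollary~\ref{cor:disk} is due to B\'en\'eteau, Knese, Kosi\'nski, Liaw, Seco and Sola \cite{BKKLSS} when $s_1=s_2$, to Knese, Kosi\'nski, Ransford and Sola \cite{KKRS} for product weights, and to Nailwal and Zalar \cite{NZ} for mixed weights. For product weights in three or more variables, only partial results seem to have been known; see Bergqvist \cite{Berg} and Abakumov and Nikolski \cite{AN}. On the ball, \cite{Sam} was preceded by \cite{KV,VZ}.

The induction on polar derivatives and the map $\Psi$ are taken from \cite{Sam}, where they rest on an inequality of Harris \cite{Har} and are used to build explicit approximants. Here we extend them beyond polynomials and use them on the dual side. Division by means of the \L ojasiewicz inequality appears in \cite{BKKLSS}; see also \cite{APRSS}. Our choice of frames and exponential coordinates follows the approach of Nagel, Stein and Wainger \cite{NSW}.

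\section{Properties of the Dirichlet-type spaces}\label{sec:prop}

\begin{enumerate}[wide,itemsep=2mm]
\item \textbf{Growth.} There is a $\beta$ such that $w(x)\lesssim R^\beta w(y)$ whenever all ratios $(1+x_k)/(1+y_k)$ lie in $[1/R,R]$. So $w$ and $1/w$ grow at most polynomially. Evaluation at points of $\Omega$ is therefore bounded, and cyclic functions have no zeros in $\Omega$. Polynomials are dense. The Taylor polynomials of $f\in\Hol(\overline\Omega)$ converge to $f$ both in norm and in $C^\infty$ near $\overline\Omega$.

\item \textbf{Multipliers.} Let $A^N$ be the space of $h\in\Hol(\Omega)$ with bounded derivatives up to order $N$. Averaging over rotations of the blocks gives $\|h_n\|_\infty\lesssim(1+|n|)^{-N}\|h\|_{A^N}$. Also $\|h_nu\|_w\lesssim(1+|n|)^{\beta/2}\|h_n\|_\infty\|u\|_w$. Fixing an integer $N_0>r+\beta/2$, we obtain
\begin{equation}\label{eq:mult}
\|hu\|_w\lesssim\|h\|_{A^{N_0}}\|u\|_w .
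\end{equation}

\item \textbf{Products and blocks.} For $f\in\Hol(\overline\Omega)$, the closure $[f]$ of the polynomial multiples of $f$ contains $f\sD_w$. It is the whole space as soon as it contains a cyclic function. Products of cyclic functions in $\Hol(\overline\Omega)$ are cyclic, because $fu_j\to1$ implies $gfu_j\to g$.

For $A\subseteq\{1,\dots,r\}$, let $\Omega_A$ and $\Sigma_A$ be the products over $k\in A$. Let $f_A$ and $w_A$ be obtained by setting the other variables to zero. The map $f\mapsto f_A$ is a multiplicative orthogonal projection onto $\sD_{w_A}(\Omega_A)$. Hence a function of the blocks in $A$ is cyclic in $\sD_w(\Omega)$ exactly when it is cyclic in $\sD_{w_A}(\Omega_A)$.

\item \textbf{Comparison of zero sets.} If $g,h\in\Hol(\overline\Omega)$ are stable, $Z(g)\subseteq Z(h)$, and $h$ is cyclic, then $g$ is cyclic. Indeed, the \L ojasiewicz inequality for analytic functions on a compact semianalytic set \cite[Theorem~6.4]{BM} gives $|h|^\ell\lesssim|g|$ on $\overline\Omega$ for some $\ell \in \bN$. Then $h^L/g\in A^{N_0}$ for $L=(N_0+1)(\ell+1)$, so $h^L\in[g]$.

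\item \textbf{Strata.} A globally subanalytic set can be partitioned into finitely many connected analytic manifolds of the same class, compatibly with finitely many given such subsets \cite{DM}. Apply this to $E(f)$. Then subdivide each piece $M$ according to the dimensions in the definition of regularity. The new pieces that are open in $M$ are regular, and the others have smaller dimension. Induction on the dimension gives the strata.

We will use the following remark. If a nonempty set $K$ is covered by finitely many submanifolds, then one of them contains a nonempty relatively open subset of $K$. This holds because one of them is somewhere dense in $K$ and is locally closed.
\end{enumerate}

\section{Theorem A: The normal integral}

We begin with linear algebra. Fix $\zeta\in\Sigma$ and a real subspace $T\subseteq T_\zeta\Sigma$ with orthogonal complement $\cN$. Write $I_w(\cN)$ for the normal integral. For $t\in(0,1]^r$, put
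\[
B_t=\{\xi:|\theta_k(\xi)|\le t_k^{-1},\ |\xi_k'|\le t_k^{-1/2}\ \forall k\},\qquad V(t)=\vol(\cN\cap B_t).
\]
For $l\in\bN_0^r$, let $V_l=V(2^{-l_1},\dots,2^{-l_r})$ and $w_l=w(2^{l_1},\dots,2^{l_r})$. Replacing $l$ by $l'$ changes each of them by a factor at most $2^{C|l-l'|}$.

Call $l$ \emph{admissible} if some $\xi\in\cN\cap\Gamma_\zeta$ satisfies $2^{l_k}\le1+|\xi_k|<2^{l_k+1}$ for all $k$. In that case $n_k=1+\theta_k(\xi)$ and $\eta_k=\xi_k-in_k\zeta_k$ satisfy
\begin{equation}\label{eq:adm}
\begin{gathered}
2^{l_k-1}\le n_k\le2^{l_k+1},\qquad|\eta_k|^2\le2n_k,\\
\sum_k\bigl(n_k\theta_k(v)+\re\ip{v_k,\eta_k}\bigr)=0\quad\forall v\in T.
\end{gathered}
\end{equation}
Let $\cA$ be the set of admissible $l$, which contains $0$. Let $d(l)$ be the distance from $l$ to $\cA$ in the maximum norm.

\begin{lemma}\label{lem:dyadic}
We have $I_w(\cN)\asymp\sum_{l\in\cA}V_l/w_l$. If $\cN'\subseteq\cN$, then $I_w(\cN')\lesssim I_w(\cN)$.
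\end{lemma}

\begin{proof}
Take $t_k=2^{-l_k}$. The part of $\Gamma_\zeta$ at scale $l$ lies in $2B_t$, which gives the upper bound. Conversely, let $\xi$ witness $l\in\cA$. On $\xi+\frac14(\cN\cap B_t)$, the $k$-th block has one plus its length comparable to $2^{l_k}$. This set also lies in $C\Gamma_\zeta$: when $l_k\ge2$ we have $\theta_k\ge2^{l_k-2}$ on it, and $|\xi_k|-\theta_k(\xi)\le|\xi_k'|^2/(2\theta_k(\xi))$ whenever $\theta_k(\xi)>0$. These sets have bounded overlap. So the sum is dominated by the integral over $\cN\cap C\Gamma_\zeta$, which is $\lesssim I_w(\cN)$ by dilation and doubling.

Finally, $\cA'\subseteq\cA$, and $V_l'\lesssim V_l$ because $B_t$ is convex and contains the unit ball.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $J_k=[2^{l_k-3}-1,2^{l_k+3}]$. There is an absolute constant $c>0$ such that, if $R:=c2^{d(l)}\ge1$, then some $v\in T$ satisfies
\[
\sum_k\min_{n\in J_k}n\theta_k(v)>\sqrt R\sum_k2^{l_k/2}|v_k| .
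\]
\end{lemma}

\begin{proof}
Let $K$ be the compact convex set of vectors $\xi=(in_k\zeta_k+\eta_k)_k$ with $n_k\in J_k$, $\eta\in T_\zeta\Sigma$ and $|\eta_k|^2\le R2^{l_k}$. Suppose that $\xi\in K\cap\cN$, and let $C_0$ be a large absolute constant. If $2^{l_k}\ge C_0R$, then $\theta_k(\xi)\asymp|\xi_k|\asymp2^{l_k}$ and $|\xi_k|-\theta_k(\xi)\lesssim R$. Otherwise $|\xi_k|\lesssim R$. Hence, for an absolute constant $C_1$,
\[
\frac{\xi}{C_1R}\in\cN\cap\Gamma_\zeta,\qquad\frac{2^{l_k}}R\lesssim1+\frac{|\xi_k|}{C_1R}\lesssim2^{l_k}.
\]
This gives $2^{d(l)}\lesssim R$, which is false if $c$ is small. So $K$ misses $\cN$, and some $v\in T$ has $\min_{\xi\in K}\re\ip{v,\xi}>0$. This is the required inequality.
\end{proof}

Now let $M$ be regular of dimension $m$. Let $F$ be an analytic chart of $M$ defined near $0\in\bR^m$, with $F(0)=\zeta$. We identify tangent vectors through $dF$. We regard $\theta_k$ and $\pi_k:v\mapsto v_k$ as analytic forms on the chart, with $1$ and $2d_k$ real components respectively. All these objects extend holomorphically to a complex neighborhood of $0$. With $F^*(x)=\overline{F(\bar x)}$, we have $F_k\cdot F_k^*=1$ and $dF_k\cdot F_k^*=i\theta_k$. Along an integral curve $\gamma$ of a holomorphic vector field $Y$, it follows that
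\begin{multline}\label{eq:flow}
F_k(\gamma(1))\cdot F_k^*(\gamma(0))=1+i\int_0^1\theta_k(Y)(\gamma(\tau))\,d\tau\\
-\int_0^1(F_k\circ\gamma)'(\tau)\cdot\bigl[F_k^*(\gamma(\tau))-F_k^*(\gamma(0))\bigr]d\tau .
\end{multline}
The last integral is $O(\sup_\gamma|\pi_k(Y)|^2)$.

Suppose that a number $\delta(\omega)\ge0$ is assigned to each of the $2r$ forms $\omega\in\{\theta_k,\pi_k\}$. List the forms by increasing $\delta(\omega)$ and run through their real components in this order. Keep a component if, at $0$, it is independent of those already kept. This yields a coframe $\omega_1,\dots,\omega_m$ near $0$. Let $X_1,\dots,X_m$ be the dual frame, and let $\delta_i$ be the number assigned to the form from which $\omega_i$ came.

By regularity, near $0$ each $\omega$ is a combination of the components kept up to and including its own turn. Thus $\omega(X_i)\equiv0$ whenever $\delta_i>\delta(\omega)$. For $p\in\bR^m$, put $X_p=\sum p_iX_i$ and $p^*(\varepsilon)=\max\{|p_i|:\delta_i\le\varepsilon\}$, with $\max\varnothing=0$. Then
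\begin{equation}\label{eq:frame}
|\omega(X_p)(x)|\lesssim p^*(\delta(\omega)),\quad
|\omega(X_p)(x)-\omega(X_p)(x')|\lesssim|x-x'|\,p^*(\delta(\omega))
\end{equation}
for complex $x,x'$ near $0$. Only finitely many frames can occur, so the neighborhood and the constants are uniform. We make two choices of $\delta$.

First, given a real $x_0$ near $0$ and a tangent vector $v$ at $x_0$, take $\delta(\omega)=|\omega(v)|$ and $p_i=\omega_i(v)$. The \emph{adapted field} $X=X_p$ is real at real points, and
\begin{equation}\label{eq:adapted}
|\omega(X)(x)-\omega(v)|\lesssim|x-x_0|\,|\omega(v)|,\qquad\omega\in\{\theta_k,\pi_k\}.
\end{equation}

Second, given $t\in(0,1]^r$, take $\delta(\theta_k)=t_k$ and $\delta(\pi_k)=\sqrt{t_k}$, and put $\|p\|=\max_i|p_i|/\delta_i$. We call this the \emph{$t$-frame}. The quadratic form $G(v)=\sum_k(\theta_k(v)^2/t_k^2+|v_k'|^2/t_k)$ on the tangent space of $\Sigma$ has determinant $\prod t_k^{-2d_k}$, and $G(X_p)\asymp\|p\|^2$ by \eqref{eq:frame}. The unit ball of $G^{-1}$ is comparable to $B_t$. Jacobi's identity $\det(G^{-1}|_\cN)=\det(G|_T)/\det G$ therefore gives
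\begin{equation}\label{eq:volume}
V(t)\asymp\prod_kt_k^{-d_k}\prod_i\delta_i,
\end{equation}
uniformly at all points of $M$ near $\zeta$.

Fix a smooth $\psi\ge0$, supported in $[\frac12,4]$ and equal to $1$ on $[1,2]$. Define
\[
K_{k,t_k}(\tau)=\sum_{n\ge0}\psi(t_k(n+1))\binom{n+d_k-1}{d_k-1}\tau^n,\qquad
K_t(z,\eta)=\prod_kK_{k,t_k}(\ip{z_k,\eta_k}).
\]
Multiplication by $(1-\tau)^L$ replaces the coefficients by their $L$-th differences. Hence, for all $j$ and $L$,
\begin{equation}\label{eq:kernel}
|K_{k,t_k}^{(j)}(\tau)|\lesssim t_k^{-d_k-j}(1+|1-\tau|/t_k)^{-L},\qquad|\tau|\le1.
\end{equation}

\begin{lemma}\label{lem:upper}
Let $U$ be a small ball about $0$ in $\bR^m$, let $\chi$ be bounded and supported in $\overline U$, and put $G_t(z)=\int K_t(z,F(y))\chi(y)\,dy$. Then $\|G_t\|_{L^\infty(\sigma)}\lesssim V(t)$ and $\|G_t\|_{L^2(\sigma)}^2\lesssim V(t)$. If $\chi\in C_c^\infty(U)$, then $\|G_t\circ F\|_{C^j(U)}\lesssim_jV(t)$ for every $j$.
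\end{lemma}

\begin{proof}
Use the $t$-frame. For $x,y\in\overline U$ we have $y=\exp(X_p)x$ for a unique small $p$. The change of variables $p\mapsto y$ is smooth in $(x,p)$, with Jacobian comparable to $1$. Put
\[
\rho_k(x,p)=1-F_k(y)\cdot F_k^*(x),\qquad\Delta(x,y)=1+\max_k|\rho_k|/t_k .
\]
By \eqref{eq:flow} and \eqref{eq:frame}, $|\rho_k|\lesssim t_k(1+\|p\|)^2$, also for complex $x$. The Cauchy estimates give the same bound for each $x$-derivative of $\rho_k$.

Conversely, we claim that for real $x,y$,
\begin{equation}\label{eq:tail}
1+\|p\|\lesssim\Delta^{2^m}.
\end{equation}
If $\omega_i$ comes from $\pi_k$, then $p_i$ is a component of $F_k(y)-F_k(x)$, so $|p_i|\le\sqrt{2|\rho_k|}\le2\Delta\delta_i$. If $\omega_i=\theta_k$, then \eqref{eq:flow} gives $|p_i|\le\Delta\delta_i+Cp^*(\sqrt{\delta_i})^2$. Therefore
\[
p^*(\varepsilon)\le2\Delta\varepsilon+Cp^*(\sqrt\varepsilon)^2,\qquad0<\varepsilon\le1 .
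\]
Put $\varepsilon_j=\varepsilon^{2^{-j}}$. The monotone function $p^*$ takes at most $m+1$ values, so $p^*(\varepsilon_j)=p^*(\varepsilon_{j+1})$ for some $j\le m$. Since $p$ is small, the quadratic term can be absorbed at this $j$, and $p^*(\varepsilon_j)\le4\Delta\varepsilon_j$. Applying the inequality $j$ more times gives $p^*(\varepsilon)\lesssim\Delta^{2^m}\varepsilon$. This proves \eqref{eq:tail}.

Write $G_t(F(x))$ as an integral in $p$ and differentiate in $x$. By \eqref{eq:kernel}, the bounds on $\rho_k$, and \eqref{eq:tail}, each derivative of the integrand is $\lesssim\prod t_k^{-d_k}(1+\|p\|)^{-m-1}$. By \eqref{eq:volume} its integral is $\lesssim V(t)$.

For $z\in\Sigma$, let $x\in\overline U$ minimize $\Delta_z(y)=1+\max_k|1-\ip{z_k,F_k(y)}|/t_k$. Since $|1-\ip{\cdot,\cdot}|^{1/2}$ is a metric on the sphere \cite[\S5.1]{Rud}, we have $\Delta(x,y)\le4\Delta_z(y)$. The same integration now gives $|G_t(z)|\lesssim V(t)$. Finally, $\{z_k:|1-\ip{z_k,\eta_k}|<\tau\}$ has measure $\lesssim\tau^{d_k}$ \cite[\S5.1]{Rud}. So $\|G_t\|_{L^1(\sigma)}\lesssim1$ by \eqref{eq:kernel}, and the $L^2$ bound follows.
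\end{proof}

\begin{lemma}\label{lem:lower}
There is a $\chi\in C_c^\infty(U)$ with the following property. For every $l$ admissible at $\zeta$ there is a $t$ with $t_k\asymp2^{-l_k}$ and $|G_t(\zeta)|\gtrsim V(t)$, with constants independent of $l$.
\end{lemma}

\begin{proof}
Fix $\chi_0\in C_c^\infty(U)$ with $\chi_0(0)=1$. For $H\in\bN$ and $l\in\cA$, take $n_k,\eta_k$ from \eqref{eq:adm} and set
\[
\chi(y)=\chi_0(y)\prod_k\ip{F_k(y),\zeta_k}^H,\qquad t_k=\frac1{H+n_k}.
\]
We show that some $H$ works. If not, then for each $H$ we can choose $l$ with $|G_t(\zeta)|\le V(t)/H$.

In the $t$-frame substitute $p_i=\delta_iq_i$, and let $v=X_p(0)$. By \eqref{eq:frame}, the linear maps
\[
q\longmapsto(a,b)\in\bR^r\times\bC^D,\qquad a_k=\theta_k(v)/t_k,\quad b_k=v_k/\sqrt{t_k},
\]
are uniformly bounded. Each $q_i$ is one of the real coordinates of $(a,b)$. Pass to a subsequence of $H\to\infty$ along which the frame is fixed, these maps converge to an injective map $\mathcal L$, and $Ht_k\to h_k\in[0,1]$ and $\sqrt{t_k}\,\eta_k\to\tilde\eta_k$. Since $n_kt_k=1-Ht_k$, the relation in \eqref{eq:adm} shows that $((1-h_k)_k,\tilde\eta)$ is orthogonal to the range of $\mathcal L$.

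For fixed $q$ we have $p\to0$. So \eqref{eq:flow} and \eqref{eq:frame} give
\[
\rho_k(0,p)/t_k\longrightarrow-ia_k+\tfrac12|b_k|^2,\qquad(a,b)=\mathcal Lq .
\]
By convergence of Riemann sums, $\prod_kt_k^{d_k}K_{k,t_k}(1-\bar\rho_k)(1-\rho_k)^H$ tends to
\[
\Phi(a,b)=\prod_k\int\psi(\nu)\frac{\nu^{d_k-1}}{(d_k-1)!}\,e^{-i(\nu-h_k)a_k-(\nu+h_k)|b_k|^2/2}\,d\nu .
\]
As $|1-\rho_k|\le1$, the bounds \eqref{eq:kernel} and \eqref{eq:tail} justify dominated convergence. Hence $G_t(\zeta)/(\prod t_k^{-d_k}\prod\delta_i)$ tends to a positive multiple of $\int\Phi(\mathcal Lq)\,dq$.

Write each Gaussian as a Fourier integral. This shows that
\[
\Phi(a,b)=\iint\Xi(\alpha,\eta)e^{-i(\alpha\cdot a+\re\ip{b,\eta})}\,d\alpha\,d\eta
\]
for a Schwartz function $\Xi\ge0$ that is positive wherever all $\psi(\alpha_k+h_k)$ are. In particular, $\Xi$ is positive at $((1-h_k)_k,\tilde\eta)$. By Fourier inversion, $\int\Phi(\mathcal Lq)\,dq$ is a positive multiple of the integral of $\Xi$ over the orthogonal complement of the range of $\mathcal L$. It is therefore positive. In view of \eqref{eq:volume}, this contradicts the choice of $l$.
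\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{A}}]\leavevmode

\smallskip\noindent\textbf{Step 1. Independence of the point.}
Let $x_0,x$ be near $0$, and let $l$ be admissible at $F(x)$. Compute $d(l)$ and $R$ at $F(x_0)$. If $R\ge1$, take $v$ from Lemma~\ref{lem:sep} and its adapted field $X$. By \eqref{eq:adapted}, $\theta_k(X)(x)=c_k\theta_k(v)$ with $c_k\in[\frac12,2]$, and $|\pi_k(X)(x)|\le2|v_k|$. Insert $X(x)$ into \eqref{eq:adm}. Since $c_kn_k\in J_k$, we get
\[
0>(\sqrt R-4)\sum_k2^{l_k/2}|v_k| .
\]
Thus $d(l)\lesssim1$ in all cases. Lemma~\ref{lem:dyadic} and \eqref{eq:volume} give $I_w(M,F(x))\lesssim I_w(M,F(x_0))$. Part (i) follows by symmetry and connectedness.

\smallskip\noindent\textbf{Step 2. Decay away from the admissible scales.}
Fix a small $\varepsilon>0$ and a large integer $N$. Put $\varphi(x)=1-x\cdot x/\varepsilon^2$, and let $\mu$ be the image under $F$ of the measure $\varphi^Ndx$ on $|x|<\varepsilon$. Let $u$ be a polynomial whose components $u_n$ all satisfy $2^{l_k-1}\le n_k+1\le2^{l_k+2}$. We claim that
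\begin{equation}\label{eq:decay}
\Bigl|\int u\,d\mu\Bigr|\lesssim2^{-Nd(l)/2}\|u\|_{L^\infty(\sigma)}.
\end{equation}
We may assume that $R\ge1$. Take $v$ from Lemma~\ref{lem:sep} at $\zeta$, normalized by $\sum2^{l_k/2}|v_k|=\varepsilon$, and let $X$ be its adapted field. Put $y=y(x)=\exp(i\varphi(x)X)x$. The homotopy $\exp(i\tau\varphi(x)X)x$, $0\le\tau\le1$, fixes the sphere $|x|=\varepsilon$. So Stokes' theorem gives
\[
\int u\,d\mu=\int_{|x|<\varepsilon}u(F(y))\,\varphi(y)^N\det y'(x)\,dx .
\]
Here the determinant is bounded and $|\varphi(y)|\lesssim\varphi(x)$.

The field $2i\varphi(x)X$ flows from $\bar y$ to $y$ in unit time. By \eqref{eq:flow} and \eqref{eq:adapted},
\[
|F_k(y)|^2=1-2\varphi(x)c_k\theta_k(v)+O(2^{-l_k}),\qquad c_k\in[\tfrac12,2].
\]
For every degree $n$ allowed in block $k$ we have $c_kn\in J_k$ and
\[
|F_k(y)|^n\lesssim e^{-\varphi(x)c_kn\theta_k(v)}.
\]
The maximum principle, applied in each block inside or outside the unit ball, gives $|u(z)|\le\|u\|_\infty\prod_k\max_n|z_k|^n$, with the maximum taken over those degrees. Hence $|u(F(y))|\lesssim e^{-\varepsilon\varphi(x)\sqrt R}\|u\|_\infty$. Since $\varphi^Ne^{-\varepsilon\varphi\sqrt R}\lesssim R^{-N/2}$, this proves \eqref{eq:decay}.

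\smallskip\noindent\textbf{Step 3. The energy of $\mu$.}
Let $\mu_n(z)=\int\prod_k\binom{n_k+d_k-1}{d_k-1}\ip{z_k,\eta_k}^{n_k}d\mu(\eta)$. The integrand is the reproducing kernel for multidegree $n$, so $\int u\,d\mu=\sum_n\ip{u_n,\mu_n}_{L^2(\sigma)}$ for polynomials $u$. Apply \eqref{eq:decay} to $u=\int K_t(\cdot,\eta)\,d\mu(\eta)$ with $t_k=2^{-l_k}$. By Lemma~\ref{lem:upper},
\[
\sum_{n\,:\,2^{l_k}\le n_k+1<2^{l_k+1}\ \forall k}\|\mu_n\|_{L^2(\sigma)}^2\le\int u\,d\mu\lesssim2^{-Nd(l)/2}V_l .
\]
Compare each $l$ with a nearest admissible index. If $N$ is large enough, we get
\[
\sum_n\frac{\|\mu_n\|_{L^2(\sigma)}^2}{w(n)}\lesssim\sum_l2^{-Nd(l)/2}\frac{V_l}{w_l}\lesssim\sum_{l\in\cA}\frac{V_l}{w_l}.
\]
Part (ii) follows from Lemma~\ref{lem:dyadic} and the Cauchy--Schwarz inequality.

\smallskip\noindent\textbf{Step 4. Tame distributions.}
Let $\lambda\ne0$ be tame and supported in $M$. Multiplication by smooth functions preserves tameness. So we may assume that $\lambda$ lives in a coordinate patch $(x,x')$ in which $M=\{x'=0\}$. Then $\lambda(\phi)=\sum_\alpha\lambda_\alpha(\partial_{x'}^\alpha\phi|_{x'=0})$, a finite sum \cite[Theorem~2.3.5]{Hor}. Multiply by $(x')^\alpha$, where $|\alpha|$ is maximal subject to $\lambda_\alpha\ne0$. We obtain a nonzero distribution $\lambda_*$ on a chart of $M$ such that
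\[
|\lambda_*(\chi\,(u\circ F))|\lesssim\|\chi\|_{C^N}\|u\|_w
\]
for some $N$. Center the chart so that $0\in\supp\lambda_*$.

For $l\in\cA$ let $g_l=G_t/V_l$, with $G_t$ as in Lemma~\ref{lem:lower}. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the functions $g_l\circ F$ are bounded in every $C^j(U)$. They are therefore bounded below in modulus on one fixed cube $U_1$ about $0$. The components of $g_l$ have $n_k+1\asymp2^{l_k}$, so each multidegree occurs for boundedly many $l$. Thus
\[
\Bigl\|\sum_l c_lg_l\Bigr\|_w^2\lesssim\sum_l|c_l|^2w_l/V_l .
\]

Choose $\chi_1,\chi_2\in C_c^\infty(U_1)$ with $\lambda_*(\chi_1)=1$ and $\chi_2=1$ on $\supp\chi_1$. Expand $\chi_2/(g_l\circ F)=\sum_{j\in\mathbb Z^m}c_{l,j}e_j$ in a Fourier series on $U_1$. Then $|c_{l,j}|\lesssim(1+|j|)^{-N-m-1}$ uniformly in $l$, and
\[
1=\sum_jc_{l,j}\lambda_*(\chi_1e_j\,(g_l\circ F)).
\]
Multiply by $a_l=V_l/w_l$ and sum over any finite subset of $\cA$. This gives
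\[
\sum_la_l\lesssim\sum_j(1+|j|)^N\Bigl\|\sum_la_lc_{l,j}g_l\Bigr\|_w\lesssim\Bigl(\sum_la_l\Bigr)^{1/2}.
\]
Hence $\sum_{l\in\cA}a_l<\infty$, and Lemma~\ref{lem:dyadic} proves (iii).
\end{proof}

\section{Theorem B: Characterization of cyclicity}

Write $\nabla_k$ for the holomorphic gradient in the block $z_k$. For polynomials, the inequalities below are those of \cite[Lemma~4.1]{Sam}, with the degree in place of $\nu$. To dispense with the degree we use Bautin's argument for analytic families; see \cite{Yom}.

\begin{lemma}\label{lem:polar}
Let $g\in\Hol(\overline\Omega)$ be stable. For large $\nu$, the \emph{polar derivatives} $Q_k=\nu g-z_k\cdot\nabla_kg$ are stable and satisfy
\begin{equation}\label{eq:polar}
|\nabla_kg|\le|Q_k|,\qquad\nu|g|\le2|Q_k|\qquad\text{on }\overline\Omega .
\end{equation}
Moreover, for $z\in\overline\Omega$, the order of vanishing of $\tau\mapsto g(z_1,\dots,\tau z_k,\dots,z_r)$ at $\tau=1$ is uniformly bounded whenever it is finite.
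\end{lemma}

\begin{proof}
Consider the functions $\phi(\tau)=g(z+\tau e)$, where $e$ lies in block $k$ and $z+\overline\bD e\subset\overline\Omega$. The parameters $(z,e)$ form a compact set. Near that set the Taylor coefficients $c_j$ of $\phi$ are holomorphic in $(z,e)$, and $|c_j|\lesssim\rho^{-2j}$ for some $\rho>1$.

At a given parameter, the germs of the $c_j$ generate an ideal, which is generated by $c_0,\dots,c_J$ for some $J$. We use Cartan's division theorem with bounds \cite[Chapter~II, \S D]{GR}. It says that a bounded holomorphic $c$ on a fixed neighborhood, whose germ lies in this ideal, equals $\sum_{i\le J}h_ic_i$ on a fixed smaller neighborhood, with $|h_i|\lesssim\sup|c|$. Thus $|c_j|\lesssim\rho^{-2j}\max_{i\le J}|c_i|$ locally. By compactness,
\[
\sup_{|\tau|\le\rho}|\phi|\lesssim\sup_{|\tau|\le1}|\phi| .
\]
After normalization, the nonzero $\phi$ form a normal family on $|\tau|<\rho$ with no zero limit. This bounds the number of their zeros in $\overline\bD$, and proves the last assertion.

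Next, $\re(\tau\phi'/\phi)$ is bounded above on $\bD$, uniformly over those $\phi$ that have no zeros in $\bD$. It suffices to check this along a convergent sequence. Choose a circle of radius in $(1,\rho)$ on which the limit has no zeros. Then
\[
\frac{\phi'(\tau)}{\phi(\tau)}=\sum_i\frac1{\tau-\tau_i}+\frac1{2\pi i}\oint\frac{\phi'(s)}{\phi(s)}\frac{ds}{s-\tau},
\]
where the $\tau_i$ are the boundedly many zeros inside the circle. The integral is bounded for $\tau\in\bD$, and $\re(\tau/(\tau-\tau_i))\le\frac12$ because $|\tau_i|\ge1$.

Take $\nu$ with $\re(\tau\phi'/\phi)<\nu/2$ for all these $\phi$. Then $|\tau\phi'|<|\nu\phi-\tau\phi'|$ on $\bD$, and the Schwarz lemma gives $|\phi'|\le|\nu\phi-\tau\phi'|$. So $\nu\phi(\tau)+(\tau'-\tau)\phi'(\tau)\ne0$ for $\tau,\tau'\in\bD$. Any two points of a ball lie on an affine disk inside it. Hence $Q_k(z)+\nabla_kg(z)\cdot y\ne0$ for all $z\in\Omega$ and $y\in\bB_{d_k}$. This shows that $Q_k$ is stable and $|\nabla_kg|\le|Q_k|$. The other inequality follows from $\nu g=Q_k+z_k\cdot\nabla_kg$.
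\end{proof}

We need the following descent twice, so we state it abstractly. Suppose that some stable functions in $\Hol(\overline\Omega)$ are declared \emph{good}, subject to three rules. The function $1$ is good. Products of good functions are good. If $h$ is good and $g$ is stable with $Z(g)\subseteq Z(h)$, then $g$ is good.

\begin{lemma}\label{lem:descent}
If $f$ is stable and not good, then there are a nonempty set $A$ and a stable $g$, depending only on the blocks in $A$, such that $Z(g)\subseteq Z(f)$, $g$ is not good, and its polar derivatives $Q_k$, $k\in A$, are good.
\end{lemma}

\begin{proof}
Freeze some blocks of a stable function at points of the closed balls. By Hurwitz's theorem, the resulting function of the other blocks is either stable or identically zero. In particular $Z(f_A)\subseteq Z(f)$ for all $A$. The constant $f_\varnothing$ is good. Choose a minimal $A$ for which $f_A$ is not good. Then $h=\prod_{k\in A}f_{A\setminus\{k\}}$ is good.

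Consider the stable functions $g$ of the blocks in $A$ with $|f_A|\lesssim|g|$ on $\overline\Omega$. By \eqref{eq:polar}, this class is closed under polar derivatives in the blocks of $A$. For $z\in Z(f_A)\setminus Z(h)$ and $k\in A$, let $o_k(g,z)$ be the order of vanishing of $g(z_1,\dots,\tau z_k,\dots,z_r)$ at $\tau=1$. For $g=f_A$ this function is nonzero at $\tau=0$, since $h(z)\ne0$. By Lemma~\ref{lem:polar}, the integer
\[
o(g)=\sup_z\sum_{k\in A}o_k(g,z)\qquad(\sup\varnothing=0)
\]
is therefore finite for $f_A$, and hence for the whole class.

Choose a $g$ in the class that is not good and has $o(g)$ minimal. Then $o(g)>0$, since otherwise $Z(g)\subseteq Z(h)$. By \eqref{eq:polar}, $o_j(Q_k,z)\le o_j(g,z)$ for all $j$. Differentiation gives $o_k(Q_k,z)=o_k(g,z)-1$ when $g(z)=0$. Thus $o(Q_k)<o(g)$, and each $Q_k$ is good.
\end{proof}

\begin{proposition}\label{prop:tame}
Let $g\in\Hol(\overline\Omega)$ be stable and not cyclic, and suppose that its polar derivatives $Q_1,\dots,Q_r$ are cyclic. Then $E(g)$ supports a nonzero tame distribution.
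\end{proposition}

\begin{proof}
Let $\Lambda\ne0$ be a bounded functional annihilating $[g]$. Put $Q=\prod_kQ_k$ and $\Psi_k=-\nabla_kg/Q_k$. Then $|\Psi_k|\le1$ and $1-z_k\cdot\Psi_k=\nu g/Q_k$.

\smallskip\noindent\textbf{Step 1. An algebra containing $\Psi$.}
Let $\cB$ consist of the $v\in\Hol(\Omega)$ with
\[
\|v\|_\cB=\max_{|\alpha|\le N_0}\sup_\Omega|Q|^{|\alpha|}|\partial^\alpha v|<\infty .
\]
By the Leibniz rule, $\cB$ is a Banach algebra under an equivalent norm, and $\|Q^{N_0}v\|_{A^{N_0}}\lesssim\|v\|_\cB$. Differentiating $Q_k\Psi_k=-\nabla_kg$ repeatedly shows that the components of $\Psi$ belong to $\cB$. Define $L(v)=\Lambda(Q^{N_0+1}v)$. By \eqref{eq:mult},
\begin{equation}\label{eq:L}
|L(vu)|\lesssim\|v\|_\cB\|u\|_w
\end{equation}
for $v\in\cB$ and polynomials $u$. The functional $L$ vanishes on $g\cB$. It also vanishes on each $(1-z_k\cdot\Psi_k)\cB$, because $Q(1-z_k\cdot\Psi_k)=\nu g\prod_{j\ne k}Q_j$.

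\smallskip\noindent\textbf{Step 2. Exponentials.}
For $\xi\in\bC^D$, put $e_\xi=\exp(i(z\cdot\bar\xi+\Psi\cdot\xi))\in\cB$. Let
\[
\Theta=\sum_k(1-z_k\cdot\Psi_k),\qquad\tilde e_\xi=e_\xi\exp(-|\xi|^2\Theta).
\]
Since $|z_k|,|\Psi_k|\le1$, we have $\re\Theta\ge\frac12|\Psi-\bar z|^2$. Hence
\[
|\tilde e_\xi|\le\exp\bigl(|\xi||\Psi-\bar z|-\tfrac12|\xi|^2|\Psi-\bar z|^2\bigr)\le e^{1/2}.
\]
The chain rule then gives $\|\tilde e_\xi\|_\cB\lesssim(1+|\xi|)^{2N_0}$. As $e_\xi-\tilde e_\xi\in\Theta\cB$, it follows from \eqref{eq:L} that
\begin{equation}\label{eq:exp}
|L(ue_\xi)|=|L(u\tilde e_\xi)|\lesssim(1+|\xi|)^{2N_0}\|u\|_w .
\end{equation}

\smallskip\noindent\textbf{Step 3. The distribution.}
As a function of $(\re\xi,\im\xi)\in\bR^{2D}$, the quantity $L(e_\xi)$ extends to an entire function of exponential type. By \eqref{eq:exp} it has polynomial growth on $\bR^{2D}$. The Paley--Wiener--Schwartz theorem gives a compactly supported distribution $\lambda$ with $\lambda(e^{2i\re\ip{z,\xi}})=L(e_\xi)$. Differentiating in $\xi$ and $\bar\xi$, we get
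\[
\lambda\bigl(P(z,\bar z)e^{2i\re\ip{z,\xi}}\bigr)=L(P(z,\Psi)e_\xi)
\]
for every polynomial $P$.

Taking $P=1-z_k\cdot\bar z_k$ shows that $(1-|z_k|^2)\lambda=0$, so $\supp\lambda\subseteq\Sigma$. Taking for $P$ the Taylor polynomials of $g$ and passing to the limit shows that $g\lambda=0$. Thus $\supp\lambda\subseteq E(g)$. Fourier inversion and \eqref{eq:exp} show that $\lambda$ is tame. Finally, $\lambda(u)=\Lambda(Q^{N_0+1}u)$ for holomorphic polynomials $u$. Since $Q^{N_0+1}$ is cyclic, $\lambda\ne0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{B}}]
A probability measure of finite energy on $E(f)$ defines a bounded functional that annihilates $[f]$ but not $1$. So (a) implies (b). Theorem~\ref{A}(ii) shows that (b) implies (c).

Now let $f$ be stable and not cyclic. By properties (3) and (4) of Section~\ref{sec:prop}, Lemma~\ref{lem:descent} applies with ``good'' meaning cyclic. Take the resulting $A$ and $g$, and regard $g$ as a function on $\Omega_A$ with weight $w_A$. Proposition~\ref{prop:tame} gives a nonzero tame distribution on the zero set of $g$ in $\Sigma_A$. By property (5), a relatively open piece of its support lies in one stratum $M'$ of that set. Multiplying by a cutoff and applying Theorem~\ref{A}(iii), we get $I_{w_A}(M')<\infty$.

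The manifold $M^+=M'\times\Sigma_{A^c}$ lies in $E(f)$. Its normal spaces are those of $M'$, so $I_w(M^+,\zeta)<\infty$ at each of its points. An open piece of $M^+$ lies in a stratum $M$ of $E(f)$, and there $\cN_\zeta M\subseteq\cN_\zeta M^+$. By Lemma~\ref{lem:dyadic}, $I_w(M)<\infty$. Hence (c) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:total}]
By \eqref{eq:volume}, $V_{(j,\dots,j)}\asymp2^{j(D-\kappa(M))}$ on a regular manifold $M$. The part of $\Gamma_\zeta$ where $1+|\xi|\asymp2^j$ lies in $CB_{(2^{-j},\dots,2^{-j})}$. So if the series in \eqref{eq:total} converges, then $I_w(M)<\infty$ on a stratum attaining $\kappa(f)$.

Suppose that it diverges, and let $M$ be any stratum. Apply Lemma~\ref{lem:descent} with ``good'' meaning not identically zero on $M$. We obtain $A$ and a function $g$ vanishing on $M$, and a point $\zeta\in M$ with $Q_k(\zeta)\ne0$ for all $k\in A$. By regularity and the constant rank theorem, a neighborhood of $\zeta$ in $M$ projects onto a regular manifold $M'\subset\Sigma_A$. Then $M^+=M'\times\Sigma_{A^c}$ is a regular manifold in $E(f)$. An open piece of it lies in a stratum, so $\kappa(M^+)\le\kappa(f)$. Each sphere contributes $d_k$ to $\kappa(M^+)$, and therefore
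\[
\sum_{k\in A}d_k-\kappa(M')=D-\kappa(M^+)\ge D-\kappa(f).
\]

At $\zeta$ we have $\zeta_k\cdot\nabla_kg=-Q_k$, so \eqref{eq:polar} forces $\nabla_kg=-Q_k\bar\zeta_k$. Since $g$ vanishes on $M'$, it follows that $\sum_{k\in A}Q_k(\zeta)\theta_k=0$ on the tangent space of $M'$. The coefficients all have the same argument. Indeed, \eqref{eq:polar} gives $\re(Q_k/g)>0$ in $\Omega$. Evaluate this at $z_j=(1-\varepsilon\tau_j)\zeta_j$ with $\re\tau_j>0$ and let $\varepsilon\to0$. We get $\re\bigl(\overline{Q_k(\zeta)}\sum_{j\in A}\tau_jQ_j(\zeta)\bigr)\ge0$ for all such $\tau_j$, whence $\overline{Q_k(\zeta)}Q_j(\zeta)>0$.

Thus the ray through $(i|Q_k(\zeta)|\zeta_k)_{k\in A}$ is normal to $M'$ and lies in $\Gamma$. So every diagonal index is within bounded distance of an index admissible for $M'$. Lemma~\ref{lem:dyadic} gives $I_w(M^+,\zeta)=\infty$, and hence $I_w(M)=\infty$. When $r=1$, the relation above says that $\theta_1=0$ on $T_\zeta M$, so $\kappa(M)=\frac12\dim M$.
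\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disk}]
Here $\cN_\zeta M\cap\Gamma_\zeta$ is the polyhedron $\{\xi\in\cN_\zeta M:\xi_k\ge-\frac12\ \forall k\}$, with recession cone $C_M$. It lies between two bounded neighborhoods of $C_M$ in $\cN_\zeta M$. By doubling, $I_w(M)<\infty$ if and only if $1/w$ is integrable on $C_M$ for Lebesgue measure of dimension $c=\dim C_M$. This is trivially so when $c=0$.

Otherwise, choose a relative interior point $b_\Phi$ in each nonzero face. The barycentric subdivision splits $C_M$ into the simplicial cones $\{\sum_ia_ib_{\Phi_i}:a_i\ge0\}$, one for each flag $\Phi_1\subset\dots\subset\Phi_c$ with $\dim\Phi_i=i$. On such a cone put $y_i=a_i+\dots+a_c$. Then $\sum_{k\in S}\xi_k\asymp y_i$ for the first $i$ such that $S$ meets $\supp\Phi_i$, and the sum is zero if there is no such $i$. Let $\beta_i$ be the sum of the $s_S$ over all $S$ meeting $\supp\Phi_i$, and let $\beta_0=0$. The integral over the cone is comparable to
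\[
\int_{y_1\ge\dots\ge y_c\ge0}\prod_i(1+y_i)^{\beta_{i-1}-\beta_i}\,dy\asymp\prod_{i=1}^c\sum_{j\ge0}2^{j(i-\beta_i)},
\]
as one sees by summing over the gaps between the dyadic sizes of consecutive $y_i$. This is finite exactly when $\beta_i>i$ for all $i$. Every nonzero face occurs in some flag, so Theorem~\ref{B} finishes the proof.
\end{proof}

\section{Examples}

In these examples $w(n)=\prod_k(1+n_k)^{s_k}$.

\begin{example}
Vanishing Riesz capacity does not imply cyclicity, even for stable polynomials. On $\bD^r$ with $r\ge3$, let all $s_k=s$ and
\[
P=2-(z_1+z_2)z_3\cdots z_r .
\]
Then $E(P)=\{z_1=z_2,\ z_1z_3\cdots z_r=1\}$ is a single stratum. Its cone is generated by $(1,0,1,\dots,1)$ and $(0,1,1,\dots,1)$. The two edges give the condition $(r-1)s\le1$, and the whole cone gives $rs\le2$. So $P$ is cyclic exactly when $s\le2/r$.

For $0<s<1$, the product Riesz capacity used to detect noncyclicity in \cite{BKKLSS,Berg} has kernel $\prod_k|\zeta_k-\eta_k|^{s-1}$. On $E(P)$ this kernel is $\gtrsim|\zeta_1-\eta_1|^{2s-2}$, so $E(P)$ has capacity zero for $s\le\frac12$. If $r\ge5$ and $2/r<s\le\frac12$, then $P$ is stable, its zero set has capacity zero, and it is not cyclic. The energy in Theorem~\ref{B}(b) therefore cannot be replaced by the Riesz energy.
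\end{example}

\begin{example}
Strata of lower dimension can decide the answer. Let
\[
\phi=\frac{2z_1z_2-z_1-z_2}{2-z_1-z_2},\qquad P=(2-z_1-z_2)(1-z_3\phi).
\]
Since $\phi$ is inner, $P$ is a stable polynomial on $\bD^3$. Over $z_1,z_2\ne1$, the set $E(P)$ is a surface with normal $(|\partial_1\phi|,|\partial_2\phi|,1)$. All three entries are positive there, as $\partial_1\phi=-2(1-z_2)^2/(2-z_1-z_2)^2$ and $\phi$ is symmetric. This stratum imposes $s_1+s_2+s_3\le1$.

The rest of $E(P)$ consists of the three coordinate circles through $(1,1,-1)$. They impose $\min(s_j,s_k)\le1$ for each pair $j\ne k$. Hence $P$ is cyclic if and only if $s_1+s_2+s_3\le1$ and at most one $s_k$ exceeds $1$.
\end{example}

\begin{example}
On a general polyball, the curvature of $\Gamma_\zeta$ couples the degree in one block to the square root of the degree in another. On $\bB_2\times\bD\times\bD$, with variables $((x,y),u,v)$, let
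\[
P=4-(\sqrt2x+u)(\sqrt2y+v).
\]
The product has modulus at most $\bigl(1+(|x|+|y|)/\sqrt2\bigr)^2\le4$, with strict inequality inside. So $P$ is stable, and the case of equality shows that $E(P)$ is the circle $\sqrt2x=u$, $\sqrt2y=v=\bar u$. Its tangent vector has $(\theta_1,\theta_2,\theta_3)=(0,1,-1)$ and a first block of length one. Thus $\cN\cap\Gamma$ projects onto the region $|\theta_2-\theta_3|^2\le1+2\theta_1$, $\theta_k\ge-\frac12$.

Up to bounded distance, $\cA$ is therefore the union of the cones $\{l_2,l_3\le l_1/2\}$ and $\{l_2=l_3\ge l_1/2\}$. By \eqref{eq:volume},
\[
V_l\asymp2^{2l_1+l_2+l_3-\max(l_1/2,\,l_2,\,l_3)}.
\]
The exponent is linear on each cone, so it suffices to test the edges $(2,0,0)$, $(2,1,0)$, $(2,0,1)$, $(2,1,1)$ and $(0,1,1)$. We find that $P$ is cyclic exactly when at least one of the following holds:
\[
2s_1\le3,\quad2s_1+s_2\le4,\quad2s_1+s_3\le4,\quad2s_1+s_2+s_3\le5,\quad s_2+s_3\le1 .
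\]
\end{example}

\begin{thebibliography}{99}
\bibitem{AN} E. Abakumov and N. Nikolski, \emph{Cyclic functions in polydiscs and balls via free polynomials and Fourier spectral smoothness}, arXiv:2612.00397.
\bibitem{APRSS} A. Aleman, K.-M. Perfekt, S. Richter, C. Sundberg and J. Sunkes, \emph{Cyclicity in the Drury--Arveson space and other weighted Besov spaces}, Trans. Amer. Math. Soc. 377 (2024).
\bibitem{BKKLSS} C. B\'en\'eteau, G. Knese, \L. Kosi\'nski, C. Liaw, D. Seco and A. Sola, \emph{Cyclic polynomials in two variables}, Trans. Amer. Math. Soc. 368 (2016).
\bibitem{Berg} L. Bergqvist, \emph{A note on cyclic polynomials in polydiscs}, Anal. Math. Phys. 8 (2018).
\bibitem{BM} E. Bierstone and P. Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988).
\bibitem{BS} L. Brown and A. Shields, \emph{Cyclic vectors in the Dirichlet space}, Trans. Amer. Math. Soc. 285 (1984).
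\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996).
\bibitem{GR} R. Gunning and H. Rossi, \emph{Analytic Functions of Several Complex Variables}, Prentice-Hall, 1965.
\bibitem{Har} L. Harris, \emph{Bernstein's polynomial inequalities and functional analysis}, Irish Math. Soc. Bull. 36 (1996).
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{KKRS} G. Knese, \L. Kosi\'nski, T. Ransford and A. Sola, \emph{Cyclic polynomials in anisotropic Dirichlet spaces}, J. Anal. Math. 138 (2019).
\bibitem{KV} \L. Kosi\'nski and D. Vavitsas, \emph{Cyclic polynomials in Dirichlet-type spaces in the unit ball of $\bC^2$}, Constr. Approx. 58 (2023).
\bibitem{NSW} A. Nagel, E. Stein and S. Wainger, \emph{Balls and metrics defined by vector fields I}, Acta Math. 155 (1985).
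\bibitem{NZ} R. Nailwal and A. Zalar, \emph{Cyclic polynomials in mixed-weighted Dirichlet-type spaces}, arXiv:2611.34661.
\bibitem{Rud} W. Rudin, \emph{Function Theory in the Unit Ball of $\bC^n$}, Springer, 1980.
\bibitem{Sam} J. Sampat, \emph{Complete characterization of cyclic polynomials on polyballs}, arXiv:2611.37886.
\bibitem{VZ} D. Vavitsas and K. Zarvalis, \emph{Non-cyclicity and polynomials in Dirichlet-type spaces of the unit ball}, arXiv:2405.03020.
\bibitem{Yom} Y. Yomdin, \emph{Bautin ideals and Taylor domination}, Publ. Mat. 58 (2014), 529--541.
\end{thebibliography}
\end{document}
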